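\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqt}{\mathbb{F}_{q^2}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{On the circle geometry of quasi-Hermitian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

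\begin{abstract}
In this paper we characterise, for every $q>3$, the two-character sets of $\PG(3,q^2)$ which are invariant under $\SL(2,q)$ acting on one factor of $\Fqt^2\otimes\Fqt^2$. The characterisation is in terms of oriented circles, and it contains the quasi-Hermitian surfaces of Lia and Sheekey as a special case. For $q$ odd it leads to a construction of quasi-Hermitian surfaces from an arbitrary ovoid of $Q(4,q)$. We obtain $2^{q^2-O(q)}$ pairwise non-isomorphic new surfaces with full collineation group $\PSL(2,q)$, and we show that for this action the exponent is best possible up to a factor $O(\log q)$.

\medskip
\noindent\textbf{Keywords:} Quasi-Hermitian surface, two-character set, inversive plane, ovoid.

\noindent\textbf{Mathematics Subject Classification:} 51E20, 51E12, 51B10.
\end{abstract}

\section{Introduction}

In this paper we extend the construction of quasi-Hermitian surfaces found by Lia and Sheekey in their study of $2\times2\times2$ tensors \cite[Section 6.3]{LS}. For $q$ odd, they take a Hermitian form $H$ and a hyperbolic quadratic form $Q$ on $\PG(3,q^2)$ with commuting polarities, and prove that suitable joins of two surfaces $H=2\xi Q^{(q+1)/2}$ are quasi-Hermitian. This gives fewer than $q^2$ surfaces. Each of them is invariant under two commuting copies of $\SL(2,q)$, one for each factor of $\Fqt^2\otimes\Fqt^2$.

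We keep only one of the two copies. Its orbits off the quadric $Q=0$ can be seen as points of two parabolic quadrics $Q(4,q)$, and the two surfaces joined in \cite{LS} become an elliptic and a hyperbolic hyperplane section. In this model we give a necessary and sufficient condition for any invariant set to be a two-character set, for all $q>3$, even or odd (Theorem \ref{criterion}). We then show that the elliptic quadric can be replaced by any ovoid of $Q(4,q)$ (Theorem \ref{construction}), and that for large $q$ non-isomorphic ovoids give rise to non-isomorphic surfaces (Theorem \ref{injection}). Finally, we prove that for $q$ odd the number of isomorphism classes of invariant quasi-Hermitian surfaces is $\exp(q^{2+o(1)})$ (Theorem \ref{count}).

The model is set up in Section \ref{sec:model}, and in Section \ref{sec:planes} we use it to compute the plane intersection numbers of an arbitrary invariant set. Section \ref{sec:criterion} contains the characterisation. In Section \ref{sec:qh} we review the known quasi-Hermitian surfaces, recover those of \cite{LS}, present the new construction and treat the isomorphism problem.

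\section{A circle model for $\PG(3,q^2)$}\label{sec:model}

In this section we describe the orbits of our group. The representation of circles and oriented circles by means of quadrics is classical, see for example \cite{Benz}, but we need it in a form adapted to matrices. Throughout the paper $q>3$ is a prime power.

The points of $\PG(3,q^2)$ are written $\langle M\rangle$, with $0\ne M\in M_2(\Fqt)$. We denote by $\bar M$ the entrywise $q$-th power of $M$, and by $\adj M$ its adjugate. The polar form of the determinant is
\[
\beta(M,N)=\tr(M\adj N),
\]
and every plane is of the form $N^\perp=\{\langle M\rangle:\beta(M,N)=0\}$. Let $G\simeq\PSL(2,q)$ be the group of collineations $\langle M\rangle\mapsto\langle DM\rangle$ with $D\in\SL(2,q)$.

Matrices act on column vectors. We call the points of $C_0=\PG(1,q)$ the {\it real} points of $\PG(1,q^2)$. The group $\SL(2,q)$ is transitive on the real points and on the non-real points.

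A matrix of rank one is determined up to a scalar by its kernel and its image. Those with kernel $P\in\PG(1,q^2)$ form a line $L_P$, and these lines form a regulus. Each $L_P$ consists of two $G$-orbits: the set $L_P^0$ of the $q+1$ points with real image, and the set $L_P^1$ of the other $q^2-q$ points.

\subsection{Circles}

A {\it circle} is a Baer subline of $\PG(1,q^2)$. There are $q^3+q$ circles, and two of them share at most two points. If $M$ is invertible, we say that $\langle M\rangle$ {\it lies over} the circle $C(M)=M^{-1}C_0$. The points over $C(M)$ are the $q^3-q$ points $\langle DM\rangle$ with $D\in\GL(2,q)$. They form one $G$-orbit if $q$ is even. If $q$ is odd they form two, according to the quadratic character $\chi(\det D)$.

Consider the four-dimensional $\Fq$-space
\[
E=\{X:\adj\bar X=X\}=\left\{\begin{pmatrix}s&x\\y&\bar s\end{pmatrix}:\bar x=-x,\ \bar y=-y\right\}.
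\]
The determinant defines an elliptic quadric $\cE$ in $\PG(E)\simeq\PG(3,q)$. If $X\in E$ has rank one and kernel $P$, then $X=\adj\bar X$ has image $\bar P$, so $P$ determines $X$ up to a factor in $\Fq$. Since $|\cE|=q^2+1$, we may identify $\cE$ with $\PG(1,q^2)$ by taking kernels. We write $X_P$ for an element of $E$ with kernel $P$. Put
\[
h(M)=(\adj\bar M)M\in E.
\]
For $D\in\GL(2,q)$ and $K\in\GL(2,q^2)$ we have
\begin{equation}\label{h}
\det h(M)=(\det M)^{q+1},\qquad h(DMK)=\det D\cdot(\adj\bar K)\,h(M)\,K.
\end{equation}

\begin{lemma}\label{pole}
Let $M$ be invertible. Then $P\in C(M)$ if and only if $\beta(h(M),X_P)=0$.
\end{lemma}
\begin{proof}
The map $X\mapsto(\adj\bar K)XK$ is a similitude of $E$ which induces $P\mapsto K^{-1}P$ on $\cE$, and $C(MK)=K^{-1}C(M)$. So we may take $M=I$. Now $\tr X_P=0$ if and only if the image $\bar P$ of $X_P$ equals its kernel $P$.
\end{proof}

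Hence $C(M)\mapsto\langle h(M)\rangle$ identifies the circles with the $q^3+q$ points of $\PG(E)\setminus\cE$, and the circles through $P$ are those in the tangent plane at $P$. In particular, the $q-1$ circles on a secant line $PP'$ partition $\cE\setminus\{P,P'\}$. The $q$ circles on a tangent line at $P$ all contain $P$, and cover every other point once.

\subsection{Oriented circles}

Let $q$ be odd, and fix $\theta\ne0$ with $\bar\theta=-\theta$. For $i=0,1$ let $\cL_i$ be the quadric $\det X=z^2$ in the projective space of the $\Fq$-space $E\oplus\theta^i\Fq$. Both are parabolic quadrics $Q(4,q)$. They share the section $z=0$, which is $\cE$, and each of their lines meets $\cE$ in one point. We call the points of
\[
\cL=(\cL_0\cup\cL_1)\setminus\cE
\]
{\it oriented circles}. Under the projection $\langle(X,z)\rangle\mapsto\langle X\rangle$ each circle is the image of two oriented circles, which are interchanged by $\rho:(X,z)\mapsto(X,-z)$. A line of $\cL_i$ projects bijectively onto a tangent line of $\cE$.

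We write $p\sim p'$ if $p$ and $p'$ are equal or lie on a line of $\cL_0$ or of $\cL_1$. For two points of the same quadric this means $\beta(X,X')=2zz'$. By Lemma \ref{pole}, for $P\in\cE$ and $p\in\cL$ we have $P\sim p$ if and only if $P$ belongs to the circle of $p$.

For $M$ invertible, define
\[
\pi(M)=\big\langle\big(h(M),(\det M)^{(q+1)/2}\big)\big\rangle\in\cL.
\]
Replacing $M$ by $\lambda M$ multiplies both entries by $\lambda^{q+1}$, so $\pi$ is defined on points. We have $\pi(M)\in\cL_1$ if and only if $\det M$ is a non-square in $\Fqt$. The next lemma follows at once from \eqref{h} and the identity $d^{(q+1)/2}=\chi(d)d$ in $\Fq$.

\begin{lemma}\label{orbits}
For $D\in\GL(2,q)$, the point $\pi(DM)$ is $\pi(M)$ if $\chi(\det D)=1$, and $\pi(M)^\rho$ otherwise. Thus $\pi$ induces a bijection from the $G$-orbits of invertible points to $\cL$. Right multiplication by $K\in\GL(2,q^2)$ induces projectivities which preserve or interchange $\cL_0$ and $\cL_1$, and commute with $\rho$.
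\end{lemma}

\subsection{The data of an invariant set}

To a $G$-invariant set $S$ of points we attach the following numbers.
\begin{itemize}
\item For $P\in\cE$, let $a_P=1$ if $L_P^0\subseteq S$ and $a_P=0$ otherwise. Define $b_P$ in the same way using $L_P^1$. Put $A=\sum_Pa_P$ and $B=\sum_Pb_P$.
\item For a circle $c$, let $u(c)\in\{0,\frac12,1\}$ be the proportion of the points over $c$ which belong to $S$. Put $U=\sum_cu(c)$, and
\[
r_P=\sum_{c\ni P}u(c),\qquad w_P=r_P+b_P-a_P.
\]
\item For $q$ odd, let $Z\subseteq\cL$ be the image under $\pi$ of the invertible points of $S$. Define functions on $\cL$ by
\[
\eps=\one_Z-\one_{Z^\rho},\qquad T\eps(p)=\sum_{p'\in\cL,\ p'\sim p}\eps(p').
\]
Both change sign under $\rho$, and $\eps(p)\ne0$ precisely when the circle of $p$ has $u=\frac12$. For $q$ even we read $\eps$ and $T\eps$ as zero.
\end{itemize}

\section{Intersections with planes}\label{sec:planes}

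In this section we express all the plane intersection numbers of $S$ in terms of these data. For $p\in\cL$, put $p^\dagger=p$ if $q\equiv1\pmod4$, and $p^\dagger=p^\rho$ if $q\equiv3\pmod4$.

\begin{lemma}\label{key}
Let $N$ and $M$ be invertible, $c=C(N)$ and $c'=C(M)$.
\begin{itemize}
\item[(a)] The number of points of $N^\perp$ over $c'$ is $q^2$ if $c'=c$, and $q+1-|c\cap c'|$ otherwise.
\item[(b)] If $q$ is odd, $p=\pi(N)$ and $p'=\pi(M)$, then
\[
|N^\perp\cap\pi^{-1}(p')|-|N^\perp\cap\pi^{-1}(p'^\rho)|=
\begin{cases}
q&\text{if }p'\sim p^\dagger,\\
-q&\text{if }p'^\rho\sim p^\dagger,\\
0&\text{otherwise.}
\end{cases}
\]
\end{itemize}
\end{lemma}
\begin{proof}
Multiplying on the right by $N^{-1}$, we may assume $N=I$, so that $c=C_0$ and $N^\perp$ consists of the matrices of trace zero. Let
\[
W=\{D\in M_2(\Fq):\tr(DM)=0\}.
\]
This space has dimension $3$ if $M$ is a multiple of a matrix over $\Fq$, that is, if $c'=c$. Otherwise it has dimension $2$.

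A matrix $D\in M_2(\Fq)$ of rank one lies in $W$ if and only if $DM$ is nilpotent, that is, if and only if $M$ maps the image of $D$ to the kernel of $D$. So the rank one points of $\PG(W)$ correspond to the real points $P$ with $MP$ real, and there are $|c\cap c'|$ of them. This proves (a).

For (b), note that $p^\dagger=\langle(I,\chi(-1))\rangle$, and that the first two cases exclude each other because $zz'\ne0$. By Lemma \ref{orbits} the left-hand side equals
\[
\tau=\sum_{\langle D\rangle\in\PG(W)}\chi(\det D).
\]
Both sides change sign when $p'$ is replaced by $p'^\rho$, so we are free to replace $M$ by any point over $c'$.

If $c'=c$, take $M=I$. On $W$ the form $-\det$ is $s^2+xy$. The points with $y\neq0$ contribute $0$ to $\tau$, and the remaining ones contribute $\chi(-1)q$. Since $p'=\langle(I,1)\rangle$, this is the required value.

If $|c\cap c'|\in\{0,2\}$, then $\det$ is a non-degenerate binary form on $W$, so $\tau=0$. On the other hand, if two distinct oriented circles lie on a line $m$, then the only point of $\cE$ collinear with both is $m\cap\cE$, because $Q(4,q)$ has no triangles. Their circles therefore share exactly one point. Hence neither $p'$ nor $p'^\rho$ is collinear with $p^\dagger$.

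If $c\cap c'=\{P\}$, then $\det$ has rank one on $W$, so the $q$ points of $N^\perp$ over $c'$ have the same image under $\pi$. Take $M$ to be one of them, so that $\tau=q$. As $\tr M=0$, it induces an involution of $\PG(1,q^2)$. This involution interchanges $c$ and $c'$, and so fixes $P$. Conjugation by $\SL(2,q)$ preserves $N^\perp$ and $p^\dagger$, so after conjugating and scaling we may assume that
\[
M=\begin{pmatrix}1&x\\0&-1\end{pmatrix},\qquad h(M)=\begin{pmatrix}-1&\bar x-x\\0&-1\end{pmatrix}.
\]
The last coordinate of $\pi(M)$ is $z=-\chi(-1)$. Thus $\beta(h(M),I)=-2=2z\chi(-1)$, which says that $p'\sim p^\dagger$.
\end{proof}

\begin{proposition}\label{numbers}
Let $S$ be $G$-invariant. If $N$ is invertible, with $c=C(N)$, then
\begin{equation}\label{n1}
|N^\perp\cap S|=(q+1)U+B-\sum_{P\in c}w_P+q^2u(c)+\frac q2\,T\eps(\pi(N)^\dagger).
\end{equation}
If $N$ has rank one and kernel $P$, then
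\begin{align}
|N^\perp\cap S|&=(q^2-q)w_P+A+q^2a_P&&\text{if }\langle N\rangle\in L_P^0,\label{n2}\\
|N^\perp\cap S|&=(q+1)U+B-(q+1)w_P+q^2b_P&&\text{if }\langle N\rangle\in L_P^1.\label{n3}
\end{align}
\end{proposition}
\begin{proof}
Let $N$ be invertible. Since $\sum_{c'}u(c')|c\cap c'|=\sum_{P\in c}r_P$, Lemma \ref{key} shows that the number of invertible points in $N^\perp\cap S$ is
\[
(q+1)U-\sum_{P\in c}r_P+q^2u(c)+\frac q2\,T\eps(\pi(N)^\dagger).
\]
The plane meets $L_P$ in the point with image $NP$, which is in $L^0_P$ exactly when $P\in c$. So the points of rank one contribute $B+\sum_{P\in c}(a_P-b_P)$, and \eqref{n1} follows.

Now let $N$ have kernel $P$ and image $R$. Then $N^\perp$ consists of the matrices mapping $P$ into $R$. Its points of rank one are those of $L_P$, together with the point with image $R$ on each other line of the regulus. In the orbit of an invertible point $\langle M\rangle$, the images of $P$ are equally distributed over the real points if $P\in C(M)$, and over the non-real points otherwise. Hence $|N^\perp\cap S|$ equals
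\begin{align*}
(q^2-q)r_P+(q+1)a_P+(q^2-q)b_P+A-a_P&\quad\text{if $R$ is real,}\\
(q+1)(U-r_P)+(q+1)a_P+(q^2-q)b_P+B-b_P&\quad\text{otherwise.}
\end{align*}
These are \eqref{n2} and \eqref{n3}.
\end{proof}

\section{The invariant two-character sets}\label{sec:criterion}

A {\it two-character set} is a set of points whose intersections with planes have exactly two sizes. It is a {\it quasi-Hermitian surface} if these sizes are $q^3+1$ and $q^3+q^2+1$.

\begin{theorem}\label{criterion}
A non-empty proper $G$-invariant subset $S$ of $\PG(3,q^2)$ is a two-character set if and only if
\begin{itemize}
\item[(i)] $w_P$ has the same value $w$ for all $P\in\cE$, and
\item[(ii)] $|T\eps(p)|=q|\eps(p)|$ for all $p\in\cL$.
\end{itemize}
Condition (ii) is void for $q$ even. When (i) and (ii) hold, the intersection numbers are $x$ and $x+q^2$, and $|S|=(q^2+1)x$, where $x=(q^2-q)w+A$.
\end{theorem}
\begin{proof}
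We first show that a two-character set satisfies (i). Suppose that the integer $k=2(w_P-w_{P'})$ is nonzero, and put $a=a_P-a_{P'}$ and $b=b_P-b_{P'}$. By \eqref{n2} and \eqref{n3}, both
\[
d_1=\tfrac12(q^2-q)k+q^2a\quad\text{and}\quad d_2=-\tfrac12(q+1)k+q^2b
\]
are differences of intersection numbers. So $d_1=0$, $d_2=0$, $d_1=d_2$ or $d_1=-d_2$. These four cases read
\begin{align*}
(q-1)k&=-2qa,&(q+1)k&=2q^2b,\\
(q^2+1)k&=2q^2(b-a),&(q^2-2q-1)k&=-2q^2(a+b).
\end{align*}
The coefficient of $k$ is always coprime to $q$. Hence it divides $2$ in the first two cases, and $4$ in the last two. This is impossible for $q>3$.

Assume (i) from now on. Summing over $P$ gives $(q^2+1)w=(q+1)U+B-A$. Therefore $(q+1)U+B-(q+1)w=x$, and
\[
|S|=(q^3-q)U+(q+1)A+(q^2-q)B=(q^2+1)x.
\]
By Proposition \ref{numbers}, the intersection numbers are the numbers $x+q^2\nu$ with $\nu\in\cN$, where $\cN$ is the set of all the values
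\[
a_P,\qquad b_P,\qquad u(c)\pm\frac{T\eps(p)}{2q}\quad(p\text{ an orientation of }c).
\]
The last two values both lie in $\{0,1\}$ if and only if either $u(c)\in\{0,1\}$ and $T\eps(p)=0$, or $u(c)=\frac12$ and $|T\eps(p)|=q$. So (ii) is equivalent to $\cN\subseteq\{0,1\}$. In that case both $0$ and $1$ occur, since $S$ is proper and non-empty.

It remains to prove that $|\cN|=2$ forces $\cN=\{0,1\}$. Passing to the complement of $S$ preserves (i) and replaces each $\nu$ by $1-\nu$. As $a_P\in\cN$, we may thus assume that $\cN=\{0,\lambda\}$. If $\eps=0$ then $\cN\subseteq\{0,1\}$. Otherwise $q$ is odd and some circle has $u(c)=\frac12$, so $1$ is a sum of two elements of $\cN$, and $\lambda\in\{1,\frac12\}$. Since $q^2\lambda$ is an integer, $\lambda=1$.
\end{proof}

Solving $x=q^3+1$ with $2w\in\mathbb Z$ and $0\le A\le q^2+1$, we obtain the following.

\begin{corollary}\label{types}
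A $G$-invariant set is a quasi-Hermitian surface if and only if it satisfies (i) and (ii), and $(w,A)$ is one of
\[
(q,\ q^2+1),\qquad\big(q+\tfrac12,\ \tfrac12(q^2+q+2)\big),\qquad(q+1,\ q+1).
\]
The second case requires $q$ to be odd.
\end{corollary}

\begin{remark}\label{even}
There are many examples in every characteristic. Choose one tangent line and $q$ secant lines through a point of $\cE$, and take all the points over the circles on these lines. Then $\eps=0$. Moreover $r_P=q$ on the set $\Delta$ of the $q+1$ points of $\cE$ on the chosen lines, and $r_P=q+1$ elsewhere. Add the orbits $L^1_P$ with $P\in\Delta$, and any $q+1$ lines $L_P$ with $P\notin\Delta$. The result has $(w,A)=(q+1,q+1)$. This gives at least $\binom{q^2}{q}\binom{q^2-q}{q+1}$ quasi-Hermitian surfaces. Since $|\PGaL(4,q^2)|<q^{31}$, they fall into at least $q^{(2-o(1))q}$ isomorphism classes.
\end{remark}

\section{Quasi-Hermitian surfaces from ovoids}\label{sec:qh}

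Two-character sets give rise to two-weight codes and strongly regular graphs \cite{CK}, and commuting polarities were already used to construct them in \cite{CDMPS}. Any $q^3+1$ pairwise skew lines form a quasi-Hermitian surface. De Winter and Schillewaert \cite{DS} obtained examples by pivoting a Hermitian variety in a tangent hyperplane, and this operation was iterated along a generator in \cite{SV}. Analogues of the Buekenhout--Metz unitals were given in \cite{ACK}, and of the Buekenhout--Tits unitals, for $q$ even, in \cite{Aguglia}. Pavese \cite{Pavese} found examples admitting orthogonal groups. The idea of joining two surfaces $H=2\xi Q^{(q+1)/2}$, from which we took the last coordinate of $\pi$, is due to Lavrauw, Lia and Pavese \cite{LLP} for the group $\PSL(2,q^2)$, and to Lia and Sheekey \cite{LS} in the present setting. A recent survey can be found in \cite{AS}.

From now on $q$ is odd. An {\it ovoid} of $Q(4,q)$ is a set of points meeting every line exactly once, and it has $q^2+1$ points. Besides the elliptic quadrics there are the Kantor, Thas--Payne, Ree--Tits slice and Penttila--Williams ovoids; see \cite{BD}. We will use the standard fact that ovoids and lines belong to different eigenvalues of the collinearity graph, see \cite{BLP}, in the following form.

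For $Y\subseteq\cL_i$, put $\eps_Y=\one_Y-\one_{Y^\rho}$, and let $r_P(Y)$ be half the number of points of $Y\setminus\cE$ collinear with $P\in\cE$. If $Z$ is a disjoint union of sets $Y\setminus\cE$, then $\eps$ is the sum of the $\eps_Y$, and $r_P$ is the sum of the $r_P(Y)$.

\begin{lemma}\label{blocks}
Let $Y\subseteq\cL_i$.
\begin{itemize}
\item[(a)] If $Y$ is an ovoid, then $T\eps_Y=-q\eps_Y$. Moreover $r_P(Y)=0$ if $P\in Y$, and $r_P(Y)=(q+1)/2$ otherwise.
\item[(b)] If $Y$ is a line, then $T\eps_Y=q\eps_Y$. Moreover $r_P(Y)=q/2$ if $P\in Y$, and $r_P(Y)=1/2$ otherwise.
\end{itemize}
\end{lemma}
\begin{proof}
For $p\in\cL_i$, the number of $y\in Y$ with $y\sim p$ is $q+1-q\one_Y(p)$ for an ovoid, and $1+q\one_Y(p)$ for a line. Subtracting the same count for $Y^\rho$, in which the points of $\cE$ cancel, gives $T\eps_Y(p)$. On the other quadric both $\eps_Y$ and $T\eps_Y$ vanish. The values $r_P(Y)$ follow from the same count, since no two points of $\cE$ are collinear.
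\end{proof}

\subsection{The surfaces of Lia and Sheekey}

The subgeometry used in \cite{LS} consists of Dickson matrices. Conjugation by a Moore matrix takes it to $M_2(\Fq)$, and the two forms become $Q(M)=\det M$ and $H(M)=\beta(M,\bar M)=\tr h(M)$. Let $\xi^2\in\Fq\setminus\{0,1\}$. The invertible points of the surface $H=2\xi Q^{(q+1)/2}$ then correspond under $\pi$ to the section
\[
\tr X=2\xi z
\]
of that quadric $\cL_i$ on which $v=\xi z$ lies in $\Fq$. Writing $X=vI+\theta\left(\begin{smallmatrix}s&x\\y&-s\end{smallmatrix}\right)$ with $s,x,y\in\Fq$, this section has equation $(1-\xi^{-2})v^2=\theta^2(s^2+xy)$. It is elliptic if $1-\xi^{-2}$ is a square, and hyperbolic otherwise. These are the families $\mathcal S^1$ and $\mathcal S^2$ of \cite{LS}. The two halves of the Hermitian surface used there are the sections $\tr X=0$ of $\cL_0$ and $\cL_1$, one of each type. All these sections meet $\cE$ in $C_0$.

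Take an elliptic and a hyperbolic section from this list. They have no circle in common, since the type is determined by $(\tr X)^2/\det X$ and $\chi(\det X)$. The first is an ovoid and the second is a union of $q+1$ disjoint lines. By Lemma \ref{blocks} their union satisfies (ii), and it has $r_P=q$ on $C_0$ and $r_P=q+1$ elsewhere. The base $H=Q=0$ has $a_P=1$ for all $P$, and $b_P=1$ exactly for $P\in C_0$. So $(w,A)=(q,q^2+1)$, and Corollary \ref{types} gives the construction of \cite{LS}.

\subsection{The construction}

Let $\cO$ be an ovoid of $\cL_0$ with $\cO\cap\cE=\{P_1,\ldots,P_t\}$, where $t\le q+1$. This condition restricts only the position of the ovoid, and not its isomorphism class.

\begin{lemma}\label{position}
Every ovoid of $\cL_0$ has an image under the orthogonal group with $t\le q+1$. If $q\ge7$, it has an image with $3\le t\le q+1$.
\end{lemma}
\begin{proof}
The group is transitive on the $(q+1)(q^2+1)$ points, and on the $(q+1)(q^2+1)q^3$ ordered pairs of non-collinear points. Hence the mean of $t$ over all images is $\mu=(q^2+1)/(q+1)$, and the mean of $t(t-1)$ is $q\mu$. As $q-1<\mu<q$, the first claim follows. The mean of $(t-2)(t-q-2)$ is $2q+4-3\mu<7-q$, which gives the second.
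\end{proof}

Put $j=\lfloor(q+1-t)/2\rfloor$.

\begin{lemma}\label{choice}
There exist
\begin{itemize}
\item pairwise skew secant lines $F_1,\ldots,F_j$ of $\cE$ which miss the projection of $\cO$, and
\item pairwise disjoint lines $m_1,\ldots,m_t$ of $\cL_1$, with $P_i\in m_i$, whose projections miss $F_1,\ldots,F_j$.
\end{itemize}
\end{lemma}
\begin{proof}
A point of $\cE$ lies on $q^2$ secants, and any other point of $\PG(E)$ lies on $(q^2-q)/2$. So the number of secants missing the projection of $\cO$ is at least
\[
\frac{q^2(q^2+1)}2-tq^2-(q^2+1-t)\frac{q^2-q}2=(q^2+q)\frac{q-1-t}2+q,
\]
which exceeds $(q^2+q+1)(q-1-t)/2$. The image of a fixed line spread of $\PG(E)$ under a random projectivity contains a given line with probability $1/(q^2+q+1)$. Hence some spread contains more than $(q-1-t)/2$ of these secants, and so at least $j$ of them.

We choose the lines $m_i$ in turn. There are $q+1$ lines of $\cL_1$ through $P_i$, and each earlier line meets exactly one of them. Each $F_k$ contains exactly one circle through $P_i$, whose two orientations exclude at most two more. Since $t-1+2j\le q$, a choice remains.
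\end{proof}

Let $Z$ consist of the points of $\cO\cup m_1\cup\cdots\cup m_t$ outside $\cE$, together with both orientations of every circle on $F_1,\ldots,F_j$. Let $\Delta$ consist of $P_1,\ldots,P_t$ and the $2j$ points of $\cE$ on the lines $F_k$. Thus $|\Delta|=q+1$ if $t$ is even, and $|\Delta|=q$ if $t$ is odd.

\begin{theorem}\label{construction}
Let $\Lambda$ be any subset of $\cE\setminus\Delta$, of size $q+1$ if $t$ is even, and of size $(q^2+q+2)/2$ if $t$ is odd. Then
\[
S_\Lambda=\pi^{-1}(Z)\ \cup\ \bigcup_{P\in\Delta}L_P^1\ \cup\ \bigcup_{P\in\Lambda}L_P
\]
is a $G$-invariant quasi-Hermitian surface. In particular, every ovoid of $Q(4,q)$ gives rise to quasi-Hermitian surfaces of $\PG(3,q^2)$.
\end{theorem}
\begin{proof}
The parts of $Z$ are pairwise disjoint, and those coming from the $F_k$ are $\rho$-invariant. So $\eps=\eps_\cO$ on $\cL_0$, and $\eps=\sum_i\eps_{m_i}$ on $\cL_1$. By Lemma \ref{blocks},
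\begin{equation}\label{signs}
T\eps=-q\eps\ \text{ on }\cL_0,\qquad T\eps=q\eps\ \text{ on }\cL_1,
\end{equation}
and (ii) holds.

Put $w=(q+1+t)/2+j$. By the same lemma, $r_P=w$ for $P\notin\Delta$. For $P\in F_k\cap\cE$ the contribution of $F_k$ is missing, so $r_P=w-1$. For $P=P_i$ we get $r_P=0+q/2+(t-1)/2+j=w-1$ as well. Since $b_P-a_P=\one_\Delta(P)$, condition (i) holds. Finally, $w=q+1$ if $t$ is even, $w=q+\frac12$ if $t$ is odd, and $A=|\Lambda|$. The claim follows from Corollary \ref{types} and Lemma \ref{position}.
\end{proof}

\subsection{The isomorphism problem}

We now determine the groups of these surfaces, and count them. Assume that $t\ge1$. If $t=q+1$, we take $m_2$ disjoint from $m_1^\rho$ as well as from $m_1$, which is possible because this excludes at most two lines through $P_2$.

A line of $\cL_1$ through $P_i$, other than $m_i$, has at most one point on each other line $m_k$, and at most one point projecting into each $F_k$. So it has at most $t-1+j$ points in $Z$, and this is less than $q$ when $t\le q$. Together with the choice of $m_2$, this shows that $m_1^\rho\setminus\cE\not\subseteq Z$ in all cases. In particular, $\eps$ is not identically zero on $\cL_1$.

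\begin{proposition}\label{group}
The proportion of the sets $\Lambda$ for which the stabiliser of $S_\Lambda$ in $\PGaL(4,q^2)$ is exactly $G$ tends to $1$ as $q\to\infty$, uniformly in $\cO$ and $Z$.
\end{proposition}
\begin{proof}
The collineations preserving the regulus $\{L_P\}$ are the maps
\begin{equation}\label{regulus}
\langle M\rangle\mapsto\langle DM^\sigma K\rangle,\qquad D,K\in\GL(2,q^2),\quad\sigma\in\mathrm{Aut}(\Fqt).
\end{equation}
Suppose that $\gamma$ stabilises $S_\Lambda$ and fixes every $L_P$. Then $\gamma$ is left multiplication by some $D$. Since $S_\Lambda\cap L_{P_1}=L_{P_1}^1$, the matrix $D$ preserves $C_0$, and we may take it in $\GL(2,q)$. Since $Z\neq Z^\rho$, Lemma \ref{orbits} shows that $\det D$ is a square. So $\gamma\in G$.

Now fix a collineation $\gamma$ which moves some $L_P$. It fixes at most $q+1$ of these lines. Indeed, if it fixes three then it has the form \eqref{regulus}, and induces a nontrivial element of $\PGaL(2,q^2)$ on the regulus.

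Let $n=|\cE\setminus\Delta|$ and $k=|\Lambda|$, and regard $\lambda_P=\one_\Lambda(P)$, for $P\notin\Delta$, as $n$ unknowns. The value of $\one_{S_\Lambda}$ at a given point is $\lambda_P$ if the point lies on such a line $L_P$, and does not depend on $\Lambda$ otherwise. For each $P\notin\Delta$ with $L_P$ not fixed, choose a point of $L_P$ whose image is not on $L_P$. If $\gamma$ stabilises $S_\Lambda$, then this point either prescribes the value of $\lambda_P$, or imposes an equation $\lambda_P=\lambda_{P'}$ with $P'\ne P$. So the unknowns which remain free fall into classes on which they are constant, and at most $q+1$ of these classes are singletons. It follows that $\gamma$ stabilises $S_\Lambda$ for at most
\[
2^{q+1}\sum_{i\le k/2}\binom{\lfloor n/2\rfloor}{i}
\]
sets $\Lambda$.

If $t$ is even, then $n=q^2-q$ and $k=q+1$. The bound is at most $2^{q+1}(eq)^{(q+1)/2}$, while $\binom nk\ge(q-2)^{q+1}$. If $t$ is odd, then $n=q^2-q+1$ and $k=n/2+q+\frac12$. The bound is at most $2^{q+1+n/2}$, while $\binom nk$ has order of magnitude $2^n/q$ by Stirling's formula. As there are fewer than $q^{31}$ choices for $\gamma$, the claim follows in both cases.
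\end{proof}

\begin{theorem}\label{injection}
Let $S$ and $S'$ be obtained as above from ovoids $\cO$ and $\cO'$, each meeting $\cE$ in at least $3$ and at most $q+1$ points, and suppose that both have stabiliser $G$. If $S$ and $S'$ are isomorphic, then so are $\cO$ and $\cO'$.

Consequently, for all sufficiently large odd $q$, the isomorphism classes of ovoids of $Q(4,q)$ embed in this way into the isomorphism classes of quasi-Hermitian surfaces with stabiliser $G$.
\end{theorem}
\begin{proof}
A collineation $\gamma$ mapping $S$ to $S'$ normalises $G$. Since $\SL(2,q)$ spans $M_2(\Fqt)$, the $G$-invariant lines are the two-dimensional left ideals, that is, the lines $L_P$. So $\gamma$ has the form \eqref{regulus}. It permutes the $G$-orbits of length $q+1$, which are the sets $L_P^0$, so we may take $D\in\GL(2,q)$. By Lemma \ref{orbits}, and because $\pi(M^\sigma)=\pi(M)^\sigma$, it induces collineations of the quadrics $\cL_i$ which commute with $\rho$ and map $(Z,\Delta)$ to $(Z',\Delta')$. They cannot interchange $\cL_0$ and $\cL_1$, by \eqref{signs} and since $\eps\neq0$ on $\cL_1$. It is therefore enough to recover $\cO$ geometrically from $Z$ and $\Delta$.

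A point $P_i$ is collinear with at most $2j\le q$ points of $Z\cap\cL_0$, and any other point of $\Delta$ with at least $q+1$. This determines $\cO\cap\cE$, and hence $t$ and $j$. If $j=0$, then $\cO\setminus\cE=Z\cap\cL_0$. If $j>0$, then $t\le q$, and $m_i$ is the only line of $\cL_1$ through $P_i$ with $q$ points in $Z$. The points of $Z\cap\cL_1$ outside the lines $m_i$ project onto $(q-1)/2$ circles on each $F_k$. Any other line of $\PG(E)$ contains at most $j$ of these circles, and $j<(q-1)/2$ because $t\ge3$. So the $F_k$ are determined. Removing the orientations of their circles from $Z\cap\cL_0$ leaves $\cO\setminus\cE$.

The last statement follows from Lemma \ref{position} and Proposition \ref{group}.
\end{proof}

For the count we use the section of $\cL_0$ by the non-tangent hyperplane $\beta(X,X_{P_1})=z$, where $P_1$ is any point of $\cE$. This section meets the plane $z=0$ of that hyperplane only in $P_1$. It is therefore an elliptic quadric, with $t=1$ and $j=(q-1)/2$.

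\begin{lemma}\label{nolines}
If $t=1$, then no point $\langle M\rangle$ with $\pi(M)\in m_1$ lies on a line contained in $S_\Lambda$.
\end{lemma}
\begin{proof}
Let $p=\pi(M)$, and suppose that $\ell\subseteq S_\Lambda$ is a line through $\langle M\rangle$. On $\ell$ the determinant is a binary quadratic form over $\Fqt$ which takes a non-square value. Hence at least $(q^2-1)/2$ points of $\ell$ are mapped into $Z\cap\cL_1$. This set involves only $q+j(q-1)/2=(q+1)^2/4$ circles, and $(q+1)^2/4<(q^2-1)/2$. So $\ell$ contains two points $\langle M'\rangle$ and $\langle DM'\rangle$, with $D\in\GL(2,q)$ not scalar. Thus $\ell$ is the line defined by $\Fqt[D]M'=\Fqt[D]M$.

If $D$ has distinct eigenvalues, then $\Fq[D]$ contains a matrix of non-square determinant, and so $p^\rho\in Z$. This is false, because $p^\rho\notin m_1$ and the circle of $p$ lies on no $F_k$.

Otherwise, after subtracting a scalar, we may assume that $D^2=0$. For $\lambda\in\Fqt$ we then have $\det((I+\lambda D)M)=\det M$ and
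\[
h((I+\lambda D)M)=h(M)+(\lambda-\bar\lambda)(\adj\bar M)DM.
\]
So $Z$ contains $q$ points of the line of $\cL_1$ joining $p$ to the point $\ker(DM)$ of $\cE$. A line of $\cL_1$ other than $m_1$ has at most $1+j<q$ points in $Z$, and therefore $\ker(DM)=P_1$. But then $\langle DM\rangle$ is a point of $\ell$ in $L_{P_1}^0$, which is disjoint from $S_\Lambda$.
\end{proof}

\begin{theorem}\label{count}
For $q$ odd, the number $N(q)$ of isomorphism classes of $G$-invariant quasi-Hermitian surfaces of $\PG(3,q^2)$ satisfies
\[
2^{q^2-q-O(\log q)}\le N(q)\le q^{(2+o(1))q^2}.
\]
The lower bound holds already for surfaces which have stabiliser exactly $G$ and are not unions of lines. None of these is isomorphic to a surface from the constructions recalled at the beginning of this section.
\end{theorem}
\begin{proof}
Take $t=1$. By Proposition \ref{group} and Lemma \ref{nolines}, there are
\[
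(1-o(1))\binom{q^2-q+1}{(q^2+q+2)/2}=2^{q^2-q-O(\log q)}
\]
surfaces $S_\Lambda$ with the two stated properties. An isomorphism class has fewer than $q^{31}$ members, and the lower bound follows.

A $G$-invariant quasi-Hermitian surface has $(q^2+1)(q^3+1)$ points. So it contains at most $2q^2+O(1)$ of the $2(q^3+q)$ orbits of length $(q^3-q)/2$. These can be chosen in at most $q^{(2+o(1))q^2}$ ways, and the remaining orbits in at most $4^{q^2+1}$ ways. This gives the upper bound.

It remains to compare with the earlier constructions for $q$ odd. The surfaces of \cite{Pavese,LLP,LS} admit $\mathrm{P\Omega}^\pm(4,q)$, which is larger than $G$. The surfaces of \cite{ACK}, and those obtained by pivoting a Hermitian surface once, admit nontrivial elations. There are no such elations in $G$, since left multiplication by a non-scalar matrix has eigenspaces of dimension at most two. Finally, repeated pivoting along a generator produces a union of cones with vertices on that generator. Like a set of skew lines, this is a union of lines.
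\end{proof}

\section{Concluding remarks}

We have reduced the $G$-invariant two-character sets to two conditions on oriented circles, and used this to pass from polynomially many quasi-Hermitian surfaces to $\exp(q^{2+o(1)})$ of them. Theorem \ref{criterion} is a criterion and not a list. By Theorem \ref{injection}, for large odd $q$ a list would have to include a classification of the ovoids of $Q(4,q)$. We have not been able to remove the factor $\log q$ between the exponents in Theorem \ref{count}. For $q$ even we have only the lower bound of Remark \ref{even}, and we do not know whether the true exponent is again $q^{2+o(1)}$.

\end{document}
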